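\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{Var}

\title{An elementary proof of the concentration bound for\\
sparse multi-class penalized optimal scoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The consistency theory of Gaynanova for sparse multi-class optimal scoring
rests on a concentration bound for the product of the design and residual
matrices. We give a short, self-contained proof of this bound. After
conditioning on the class labels, it follows from two applications of one
convexity inequality. The resulting statement is non-asymptotic, has an
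explicit constant, and allows a diverging number of unbalanced classes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Optimal scoring turns linear discriminant analysis into a least squares
problem by assigning numerical scores to the classes \cite{HTB}. Adding a
sparsity penalty gives a widely used classifier for high-dimensional data
\cite{CHWE,MZY}.

Suppose that $(x_i,z_i)$, $i=1,\dots,n$, are independent and identically
distributed, with features $x_i\in\R^p$ and class indicators
$z_i\in\{0,1\}^K$, $K\ge2$. Stack them as the rows of $X$ and $Z$. Given the
scored responses $Y\in\R^{n\times(K-1)}$ of Section~\ref{sec:scoring}, the
estimator minimizes
\[
(2n)^{-1}\|Y-XB\|_F^2+\lambda\sum_{j=1}^p\|B^\top e_j\|_2
\]
over $B\in\R^{p\times(K-1)}$. Let $B^*$ be the population coefficient matrix
and $E=Y-XB^*$. The central result of Gaynanova \cite[Theorem~3]{G} states
that, for normal classes and $\log p=o(n)$,
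\begin{equation}\label{eq:target}
\pr\bigg\{\frac1n\|X^\top E\|_{\infty,2}\le
C\tau\sqrt{\frac{(K-1)\log(p/\eta)}{n}}\bigg\}\ge1-\eta .
\end{equation}
Here $\tau$ is the scale of the features, defined in \eqref{eq:tau}, and $C$
does not depend on the model parameters. This inequality determines the
choice of $\lambda$ in all the prediction and estimation rates of \cite{G}.

Three features set \eqref{eq:target} apart from its counterpart in linear
regression. The rows of $X$ follow a normal mixture, $E$ depends on $X$, and
the scores depend on the random class sizes. We handle all three by
conditioning on $Z$. Our contributions are as follows.

- We bound the conditional mean of $n^{-1}X^\top E$ by $11\tau\chi$, where
$n\chi^2$ is Pearson's statistic for the class sizes
(Lemma~\ref{l:moments}). The bound is deterministic and holds for all features
at once.

- We control both $\chi$ and the conditional fluctuation of $X^\top E$ with
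the same inequality (Lemma~\ref{l:cosh}), which follows from the convexity of
$\cosh\sqrt y$. Its only inputs are the moment generating functions of a
binomial variable and of a squared normal variable.

- We obtain a bound for all $n$, $p$, $K$ and $\eta$
(Theorem~\ref{t:main}), whether or not $X$ is column-centered. It implies
\eqref{eq:target} with an absolute constant (Corollary~\ref{c:main}).

\subsection{Relations to Existing Literature}

Li and Jia \cite{LJ} treat the two-class case. The multi-class proof in
\cite{G} bounds $n^{-1}X^\top Y$ and $n^{-1}X^\top XB^*$ separately. For the
first it uses a distributional lemma from \cite{GK} and a tail inequality for
gaussian quadratic forms. For the second it whitens $X$, estimates the
sub-gaussian norms of the whitened entries through the Woodbury identity,
bounds the entries of the square root of the covariance matrix, and applies
Bernstein's inequality and a mixed-norm product inequality. We need none of
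these steps, and our proof quotes no result from \cite{G} or elsewhere.

Our argument also avoids two gaps in that proof. We refer throughout to the
September 2018 arXiv version of \cite{G}, and have not compared it with the
journal version. First, the inequality
$\|A_1A_2A_3\|_{\infty,2}\le\|A_1\|_\infty\|A_2\|_\infty\|A_3\|_{\infty,2}$
is applied there with the entrywise maximum norm, for which matrices of ones
are a counterexample. Secondly, Lemma~4 there bounds the deviation of
$n^{-1}X^\top Y$ by a multiple of the within-class standard deviation. This
omits the fluctuation of the class sizes, which persists as the within-class
covariance tends to zero. Lemma~\ref{l:contrast} below accounts for it.

The closest later work that we know is by Bing, Li and Wegkamp \cite{BLW}, who
bound the entries of the analogous matrix when the class indicators themselves
are the responses. They also work on an event that controls the class
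frequencies. Their responses do not depend on the class sizes, and their lasso
theorem is stated for class probabilities of order $1/K$ and
$K\log\max(n,p)\lesssim n$, so it does not give \eqref{eq:target}.

The individual devices we use are classical, and what is new is their
combination with the perturbation bound in Lemma~\ref{l:contrast}(b). The
contrasts are weighted Helmert contrasts, used for this problem in
\cite{GBW,GK}, and conditioning on the labels is common in discriminant
analysis. Identity \eqref{eq:update} is the updating formula for a weighted
variance \cite{West}. The last step of Lemma~\ref{l:contrast}(b) is a weighted
Hardy inequality (see \cite{KW}), proved in the manner of \cite{BHS}. The
hyperbolic cosine of a norm is a standard tool for vector tail bounds
\cite{Pinelis}. Lemma~\ref{l:product} combines polarization, as in
\cite{RWRY}, with a non-central chi-squared computation, as in \cite{Birge}.

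\subsection{Notation}

We put $d=K-1$. The vector $e_j$ is the $j$th coordinate vector and $\ones$ is
a vector of ones. For vectors, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the
Euclidean and maximum norms. For matrices, $\|\cdot\|_F$ is the Frobenius
norm, $\|\cdot\|_{\infty,2}$ is the largest Euclidean norm of a row, and
$\preceq$ is the positive semidefinite order. Class $k$ has probability
$\pi_k>0$, size $n_k$ and frequency $\hat\pi_k=n_k/n$. For $m\in\R^K$ we write
$\|m\|_\pi^2=\sum_k\pi_km_k^2$, and we set
\[
\pi_{\min}=\min_k\pi_k,\qquad f_k=|\hat\pi_k/\pi_k-1|,\qquad \chi=\|f\|_\pi .
\]
Conditional expectation given $Z$ is denoted by $\E_Z$.

\subsection{Paper organization}

Section~\ref{sec:scoring} expresses the scores through a contrast matrix and
bounds its sampling error. Section~\ref{sec:det} bounds the conditional
moments of the residuals. Section~\ref{sec:prob} states the concentration
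bound, and Section~\ref{sec:disc} discusses its use. The proofs are collected
in the Appendix.

\section{Multi-class penalized optimal scoring}\label{sec:scoring}

For $m\in\R^K$ and $l\le K$, let $s_l=\sum_{k\le l}\pi_k$ and
$A_l(m)=s_l^{-1}\sum_{k\le l}\pi_km_k$. Define the contrast matrix
$H\in\R^{d\times K}$ by
\[
(Hm)_l=c_l\{A_l(m)-m_{l+1}\},\qquad
c_l^2=\frac{s_l\pi_{l+1}}{s_l+\pi_{l+1}},\quad c_l\ge0,\qquad l=1,\dots,d .
\]
Replacing $\pi$ by $\hat\pi$, with the convention $0/0=0$, defines $\hat s_l$,
$\hat A_l$, $\hat c_l$ and $\hat H$. The scored responses are
\[
Y_{il}=\begin{cases}
\hat c_l/\hat s_l&\text{if sample $i$ is in one of the classes }1,\dots,l,\\
-\hat c_l/\hat\pi_{l+1}&\text{if sample $i$ is in class }l+1,\\
0&\text{otherwise.}
\end{cases}
\]
These are exactly the scores of \cite{G} when no class is empty, and the
convention extends them to all samples. Directly from the definition,
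\begin{equation}\label{eq:Y}
n^{-1}Y^\top Z=\hat H,\qquad Y^\top\ones=0,\qquad \|Y\|_F^2\le nd .
\end{equation}
We use two properties of the contrasts.

\begin{lemma}\label{l:contrast}
For every $m\in\R^K$,
\[
\textup{(a)}\quad\|Hm\|_2\le\|m\|_\pi,\qquad\qquad
\textup{(b)}\quad\|\hat Hm-Hm\|_2\le10\chi\|m\|_\infty .
\]
\end{lemma}

Part (b) follows by applying part (a) to the vector $f$ of relative errors.
This is why neither $K$ nor $\pi_{\min}$ enters its constant.

\section{Deterministic bounds}\label{sec:det}

Let class $k$ have mean $\mu_k$ and covariance $\Sigma_W$, with diagonal
entries $\sigma_j^2$, and put $M=[\mu_1\dots\mu_K]$. As in \cite{G}, the
overall mean $\sum_k\pi_k\mu_k$ is zero, the total covariance
$\Sigma_T=\Sigma_W+\sum_k\pi_k\mu_k\mu_k^\top$ is invertible, and
\begin{equation}\label{eq:tau}
\Delta=MH^\top,\qquad B^*=\Sigma_T^{-1}\Delta,\qquad
\tau^2=\max_j\big(\sigma_j^2+\max_k\mu_{kj}^2\big).
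\end{equation}
The next bounds hold for every realization of the labels and do not require
normality.

\begin{lemma}\label{l:moments}
The residual matrix $E=Y-XB^*$ satisfies
\begin{itemize}
\item[\textup{(a)}] $\var(E_{il}\mid Z)\le1$ for all $i$ and $l$;
\item[\textup{(b)}] $n^{-1}\|\E_Z(X^\top E)\|_{\infty,2}\le11\tau\chi$;
\item[\textup{(c)}] $n^{-1}\E_Z\|E\|_F^2\le4d+2\chi\sqrt{K/\pi_{\min}}$.
\end{itemize}
\end{lemma}

Part (b) replaces the regression identity $\E(X^\top E)=0$. By the definition
of $B^*$, the conditional mean vanishes when $\hat\pi=\pi$, and $\chi$
measures the departure from that case.

\section{Probabilistic bounds}\label{sec:prob}

We keep the model of Section~\ref{sec:det} and add the distributional
assumption of \cite{G}.

\begin{assumption}[Normality]\label{a:norm}
Given that sample $i$ is in class $k$, $x_i\sim\mathcal N(\mu_k,\Sigma_W)$.
\end{assumption}

\begin{thm}\label{t:main}
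Let $\eta\in(0,1)$ and
\[
\kappa=\max\bigg\{1,\ \frac{16\log(4p/\eta)}{n},\
\frac{\log(4/\eta)}{n\pi_{\min}}\bigg\}.
\]
Under Assumption~\ref{a:norm}, with probability at least $1-\eta$,
\[
\frac1n\|X^\top E\|_{\infty,2}\le
50\,\tau\sqrt{\frac{\kappa(K-1)\log(4p/\eta)}{n}} .
\]
The same holds if $X$ is column-centered, both in this display and in the
definition of $E$.
\end{thm}

The remaining assumptions of \cite{G} serve only to make $\kappa=1$.

\begin{assumption}[Class probabilities]\label{a:class}
$n\pi_{\min}\to\infty$.
\end{assumption}

\begin{assumption}[Sample size]\label{a:size}
$\log p=o(n)$.
\end{assumption}

In \cite{G} the class probabilities are bounded below so that every class size
grows with $n$. Assumption~\ref{a:class} keeps only this requirement. It is
automatic if $\pi_{\min}$ is bounded away from zero, and it also allows
$K\to\infty$ with probabilities of different orders.

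\begin{cor}[Theorem~3 of \cite{G}]\label{c:main}
Fix $\eta\in(0,1)$. Under Assumptions~\ref{a:norm}--\ref{a:size},
inequality~\eqref{eq:target} holds for all large $n$. One may take $C=87$ if
$p\ge2$ or $\eta\le1/2$. In the remaining case $C$ depends only on $\eta$.
\end{cor}

Even Assumption~\ref{a:class} is more than we need. The scores of \cite{G} are
defined only if no class is empty, so \eqref{eq:target} presupposes that this
event has probability at least $1-\eta$. Since $\pi_{\min}\le1/2$, that gives
$4^{-n\pi_{\min}}\le(1-\pi_{\min})^n\le\eta$. For $\eta\le1/2$, the last term
in $\kappa$ is then below $5$, whatever the class probabilities are.

In outline, the proof splits
\[
X^\top E=\E_Z(X^\top E)+\{X^\top E-\E_Z(X^\top E)\}.
\]
The first term is controlled by the single random variable $\chi$. Given $Z$,
each entry of the second is a centered sum of independent products of two
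normal variables. Lemma~\ref{l:cosh} turns coordinatewise bounds on moment
generating functions into a bound on the Euclidean norm, and we apply it once
to each term.

\section{Discussion}\label{sec:disc}

Theorems~4--6 of \cite{G} use \eqref{eq:target} only to ensure that
$\lambda\ge2n^{-1}\|X^\top E\|_{\infty,2}$. Corollary~\ref{c:main} can
therefore be substituted in their proofs. We have not revisited their other
ingredients, such as the restricted eigenvalue conditions.

The union bound over features is taken only after conditioning, so $\log p$ is
compared with $n$ and never with the size of the smallest class.
Lemma~\ref{l:cosh} allows arbitrary dependence between coordinates. This keeps
the proof short, but it also means that the argument cannot improve the
product $(K-1)\log p$ to a sum. We have not optimized the constants.

\section*{Appendix}
\setcounter{subsection}{0}
\setcounter{equation}{0}
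\renewcommand{\thesubsection}{A.\arabic{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Technical proofs}

We write $B$ for $B^*$.

\begin{proof}[Proof of Lemma~\ref{l:contrast}]
(a) Expanding the squares gives
\begin{equation}\label{eq:update}
s_lA_l(m)^2+\pi_{l+1}m_{l+1}^2=s_{l+1}A_{l+1}(m)^2+(Hm)_l^2 .
\end{equation}
Summing over $l\le d$ yields $\|m\|_\pi^2=A_K(m)^2+\|Hm\|_2^2$.

(b) We may assume $\|m\|_\infty\le1$, so that $|\hat A_l(m)|\le1$. Since
$\sum_{k\le l}\hat\pi_k\{m_k-\hat A_l(m)\}=0$,
\[
|\hat A_l(m)-A_l(m)|
=\frac1{s_l}\Big|\sum_{k\le l}(\hat\pi_k-\pi_k)\{m_k-\hat A_l(m)\}\Big|
\le2A_l(f).
\]
The relative errors of $\hat s_l$ and $\hat\pi_{l+1}$ are at most
$\delta_l=A_l(f)+f_{l+1}$. The function $ab/(a+b)$ is nondecreasing in
$a,b\ge0$ and homogeneous of degree one, so $|\hat c_l^2-c_l^2|\le\delta_lc_l^2$.
Dividing by $\hat c_l+c_l\ge c_l$ gives $|\hat c_l-c_l|\le\delta_lc_l$. Hence
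\[
|(\hat Hm-Hm)_l|\le2|\hat c_l-c_l|+c_l|\hat A_l(m)-A_l(m)|
\le4c_lA_l(f)+2c_lf_{l+1}=4(Hf)_l+6c_lf_{l+1}.
\]
By (a) and $c_l^2\le\pi_{l+1}$, the vector on the right has norm at most
$4\chi+6\chi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:moments}]
Let $v$ be a unit vector and $b=Bv$. By Lemma~\ref{l:contrast}(a),
\[
b^\top\Sigma_Tb=b^\top\Delta v=v^\top HM^\top b\le\|M^\top b\|_\pi
\le(b^\top\Sigma_Tb)^{1/2}.
\]
Thus $b^\top\Sigma_Tb\le1$. With $\nu_k=B^\top\mu_k$, this says that
\begin{equation}\label{eq:bessel}
B^\top\Sigma_WB+\sum_k\pi_k\nu_k\nu_k^\top=B^\top\Sigma_TB\preceq I .
\end{equation}
In particular $\pi_k\|\nu_k\|_2^2\le1$. Taking inner products with unit
vectors and using the Cauchy--Schwarz inequality, we also get
\begin{equation}\label{eq:cs}
\Big\|\sum_k(\hat\pi_k-\pi_k)m_k\nu_k\Big\|_2\le\chi\|m\|_\infty
\qquad(m\in\R^K).
\end{equation}

(a) Given $Z$, each row of $E$ has covariance $B^\top\Sigma_WB\preceq I$.

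(b) Fix $j$ and let $m=M^\top e_j$, so that $\|m\|_\infty\le\tau$. By
\eqref{eq:Y},
\[
n^{-1}\E_Z(E^\top Xe_j)
=\hat Hm-\sum_k\hat\pi_km_k\nu_k-B^\top\Sigma_We_j .
\]
Without the hats, the right side is $(\Delta-\Sigma_TB)^\top e_j=0$. It
therefore equals $(\hat H-H)m-\sum_k(\hat\pi_k-\pi_k)m_k\nu_k$, and
Lemma~\ref{l:contrast}(b) and \eqref{eq:cs} bound its norm by $11\tau\chi$.

(c) By \eqref{eq:bessel} and the Cauchy--Schwarz inequality,
\[
n^{-1}\E_Z\|XB\|_F^2
=\Tr(B^\top\Sigma_TB)+\sum_k(\hat\pi_k-\pi_k)\|\nu_k\|_2^2
\le d+\sum_kf_k\le d+\chi\sqrt{K/\pi_{\min}} .
\]
Now use $\|E\|_F^2\le2\|Y\|_F^2+2\|XB\|_F^2$ and \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $u=\log(4/\eta)$, $t=\log(4p/\eta)$ and $r=\sqrt{\kappa dt/n}$.

\emph{The labels.} Let $\xi_k=(\hat\pi_k-\pi_k)/\sqrt{\pi_k}$ and
$a_k=\sqrt{\kappa/n}$, so that $\|\xi\|_2=\chi$. Then
$\pm\sqrt u\,\xi_k/a_k=\theta(n_k-n\pi_k)$ with
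$\theta=\pm\sqrt{u/(\kappa n\pi_k)}\in[-1,1]$. As $n_k$ is binomial,
\[
\log\E e^{\theta(n_k-n\pi_k)}\le n\pi_k(e^\theta-1-\theta)
\le n\pi_k\theta^2\le u .
\]
By Lemma~\ref{l:cosh}, $\chi\le2\sqrt{\kappa Ku/n}$ with probability at least
$1-\eta/2$. Fix a realization of $Z$ in this event. Since $K\le2d$, $u\le t$
and $u\le\kappa n\pi_{\min}$, Lemma~\ref{l:moments}(c) gives the second of
the bounds
\begin{equation}\label{eq:good}
\chi\le\sqrt8\,r,\qquad \E_Z\|E\|_F^2\le n(4d+4\kappa K)\le12\kappa nd .
\end{equation}

\emph{The features.} Fix $j$, and now let
\[
\xi_l=\tau^{-1}\{(X^\top E)_{jl}-\E_Z(X^\top E)_{jl}\},\qquad
a_l^2=4\big(\kappa n+\E_Z\|Ee_l\|_2^2\big).
\]
Given $Z$, the pairs $(x_{ij}/\tau,E_{il})$, $i\le n$, are independent and
bivariate normal. We have $\E_Z(x_{ij}/\tau)^2\le1$ by \eqref{eq:tau}, and
$\var(E_{il}\mid Z)\le1$ by Lemma~\ref{l:moments}(a). Summing the bound of
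Lemma~\ref{l:product} over $i$ gives
\begin{equation}\label{eq:mgf}
\log\E_Ze^{\theta\xi_l}\le\theta^2a_l^2\qquad(|\theta|\le1/8).
\end{equation}
We may take $\theta=\pm\sqrt t/a_l$, because $a_l^2\ge4\kappa n\ge64t$. By
\eqref{eq:good}, $\|a\|_2^2\le52\kappa nd$. Lemma~\ref{l:cosh} now shows that
$\|\xi\|_2\le2\sqrt{52}\,nr\le15nr$, except with conditional probability at
most $2e^{-t}=\eta/(2p)$. Take a union bound over $j$, add
Lemma~\ref{l:moments}(b), and average over $Z$. With probability at least
$1-\eta$,
\[
n^{-1}\|X^\top E\|_{\infty,2}\le11\tau\chi+15\tau r
\le(11\sqrt8+15)\tau r\le50\tau r .
\]

\emph{Centering.} Write $I-n^{-1}\ones\ones^\top=QQ^\top$, where $Q$ has
orthonormal columns, and let $\bar x=n^{-1}X^\top\ones$. Since
$Y^\top\ones=0$, centering replaces $X^\top E$ by
\[
(Q^\top X)^\top(Q^\top E)=X^\top E+n\bar x\bar x^\top B .
\]
Given $Z$, the matrix $[Xe_j/\tau,\ Ee_l]$ has independent normal rows with a
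common covariance. Multiplication by $Q^\top$ preserves this property and the
covariance, and does not increase column norms. So \eqref{eq:mgf} still holds
with the same $a_l$. With $m=M^\top e_j$, row $j$ of the conditional mean of
$n^{-1}X^\top E$ changes by
\[
\E_Z(\bar x_jB^\top\bar x)
=\Big(\sum_k\hat\pi_km_k\Big)\sum_k(\hat\pi_k-\pi_k)\nu_k
+n^{-1}B^\top\Sigma_We_j ,
\]
where we used $\sum_k\pi_k\nu_k=0$. The first term has norm at most $\tau\chi$
by \eqref{eq:cs}. The second has norm at most $\sigma_j/n\le\tau r$ by
\eqref{eq:bessel} and the Cauchy--Schwarz inequality. The final bound becomes
$(12\sqrt8+16)\tau r\le50\tau r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Assumptions~\ref{a:class} and~\ref{a:size} give $\kappa=1$ for all large $n$.
If $p/\eta\ge2$, then $\log(4p/\eta)\le3\log(p/\eta)$, and $50\sqrt3<87$.
Otherwise $p=1$, and the ratio of the two logarithms depends only on $\eta$.
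\end{proof}

\subsection{Additional lemmas}

\begin{lemma}\label{l:cosh}
Let $\xi$ be a random vector in $\R^q$, let $a\in(0,\infty)^q$, and let $t>0$.
If $\E\exp(\pm\sqrt t\,\xi_l/a_l)\le e^t$ for every $l$ and both signs, then
$\pr(\|\xi\|_2>2\sqrt t\,\|a\|_2)\le2e^{-t}$.
\end{lemma}

\begin{proof}
The function $\cosh\sqrt y=\sum_{k\ge0}y^k/(2k)!$ is convex on $[0,\infty)$.
The quantity $t\|\xi\|_2^2/\|a\|_2^2$ is the average of the $t\xi_l^2/a_l^2$
with weights $a_l^2/\|a\|_2^2$. Therefore
\[
\E\cosh\frac{\sqrt t\,\|\xi\|_2}{\|a\|_2}
\le\sum_l\frac{a_l^2}{\|a\|_2^2}\,\E\cosh\frac{\sqrt t\,\xi_l}{a_l}\le e^t .
\]
By Markov's inequality, the probability is at most $e^t/\cosh(2t)\le2e^{-t}$.
\end{proof}

\begin{lemma}\label{l:product}
Let $U$ and $V$ be jointly normal, with arbitrary means and with variances at
most one. For $|\theta|\le1/8$,
\[
\log\E e^{\theta\{UV-\E(UV)\}}\le4\theta^2(\E U^2+\E V^2).
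\]
\end{lemma}

\begin{proof}
Let $G\sim\mathcal N(\alpha,\sigma^2)$ with $\sigma\le1$, let $|\rho|\le1/4$,
and put $y=2\rho\sigma^2\in[-1/2,1/2]$. Completing the square gives
$\E e^{\rho G^2}=(1-y)^{-1/2}\exp\{\rho\alpha^2/(1-y)\}$. Since
$-\log(1-y)-y\le y^2$ on this interval,
\[
\log\E e^{\rho(G^2-\E G^2)}
=\frac{-\log(1-y)-y}{2}+\frac{2\rho^2\sigma^2\alpha^2}{1-y}
\le2\rho^2\sigma^4+4\rho^2\sigma^2\alpha^2\le4\rho^2\E G^2 .
\]
Now $UV=G_+^2-G_-^2$, where $G_\pm=(U\pm V)/2$ are normal with variances at
most one. Apply the Cauchy--Schwarz inequality, and then the last display with
$\rho=\pm2\theta$. This bounds the logarithm in the statement by
$8\theta^2(\E G_+^2+\E G_-^2)=4\theta^2(\E U^2+\E V^2)$.
\end{proof}

\end{document}
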